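\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\II}{\mathcal I}
\newcommand{\XX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathsf T}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Nf}{N_{\rm f}}
\newcommand{\at}{{\rm at}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
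\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Analyticity and spatial exponential decay of ground states in non-relativistic qed at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bound systems of electrons, with or without spin, in non-relativistic qed at an arbitrary value of the coupling constant and without infrared regularization. For dilation analytic potentials and cutoffs we prove that every ground state is dilation analytic and that its continuation decays exponentially. The ground states and their energy are jointly analytic in the coupling constant, the dilation parameter and the parameter of a spatial phase change, except at couplings where the multiplicity jumps. These couplings form a countable set, which is empty for spinless hydrogen. An example shows that the energy need not be differentiable on it. At weak coupling we obtain a range of dilation angles and decay rates which is optimal for hydrogen.
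\end{abstract}

\section{Introduction}

In non-relativistic quantum electrodynamics (qed), finitely many electrons are minimally coupled, with coupling constant $g$, to the quantized transverse electromagnetic field. The model has an ultraviolet cutoff, but the photons are massless and there is no infrared cutoff. The ground state energy therefore lies at the bottom of the continuous spectrum, where regular perturbation theory does not apply.

The existence of ground states is well understood. It was proved for small $g$ in \cite{BFS}, and by Griesemer, Lieb and Loss \cite{GLL} for all $g$ at which the energy lies below the ionization threshold. This binding condition was verified for atoms and molecules in \cite{LL}, and it implies exponential localization of the electrons \cite{Gri}.

Analyticity, in contrast, has been a weak coupling result. It was obtained by operator theoretic renormalization for infrared regular interactions in \cite{GH} and for minimally coupled atoms in \cite{HH}. Cluster expansions and multiscale analysis were applied to related models in \cite{AH,BDH}. Degenerate ground states of linearly coupled models were treated, again for small $g$, in \cite{HLa1,HLa2,HLa3}. Imura, Izumi, Matsuzawa and Sasaki \cite{IIMS} recently went beyond weak coupling for quadratic Hamiltonians, which can be diagonalized explicitly. They point out that analyticity at larger coupling is otherwise open.

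The work closest to this paper is that of Hasler and Lejsek \cite{HL}. They consider spinless electrons, a rotation invariant potential and a non-degenerate atomic ground state. They prove that the ground state and its energy are analytic in a small polydisc around $(g,\theta,\alpha)=(0,0,0)$. Here $\theta$ is the dilation parameter and $\alpha$ is the parameter of the phase $\exp(i\alpha\sqrt{1+x^2})$. They deduce that the dilated ground state decays exponentially at some positive rate.

We remove the smallness of $g$ and the rotation invariance, and we allow spin and degeneracy. By Theorem \ref{thm:main}, analyticity in $(\theta,\alpha)$ holds at every $g$ with binding. Joint analyticity in $(g,\theta,\alpha)$ holds wherever the multiplicity of the ground state is locally constant, which is clearly necessary for an analytic basis of ground states. Theorem \ref{thm:exc} shows that this excludes at most countably many $g$, and that such exceptions do occur, even under the hypotheses of \cite{HL}. For spinless hydrogen there are none, so its ground state energy is real analytic on the whole line. Theorem \ref{thm:weak} enlarges the range of $(\theta,\alpha)$ at weak coupling to one which is optimal for hydrogen. At strong coupling we obtain a strip in $\theta$ of positive width, but we do not determine the maximal width.

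The proof rests on the following observation. After a gauge transformation, the interaction with photons of energy below $\sigma$ has size $\sigma^{1/2}$ relative to the energy scale $\sigma$, whatever the value of $g$. We show by compactness that the system without these photons has a gap of order $\sigma$. Hence $\sigma$ can replace $g$ as the small parameter. The gauge transformation is a variant of Sigal's \cite{Sig}. The compactness argument builds on the existence proofs in \cite{Ger,GLL}. The remaining photons are added by Pizzo's multiscale method \cite{Piz,BFP}, which was adapted to non-self-adjoint operators in \cite{BBP,BDH}. Degeneracy is handled by a matrix valued counterterm, in the spirit of Moser's modifying terms \cite{Mos}. The use of complex phases to express decay goes back to \cite{OC,CT}.

The results are stated in Section \ref{sec:model}, and Section \ref{sec:outline} outlines their proof.

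\section{Model and Statement of Results}\label{sec:model}

The electron space is $\HH_\at=\bigwedge^N L^2(\R^3;\C^\nu)$, with $\nu=1$ for spinless electrons and $\nu=2$ otherwise. We write $x=(x_1,\dots,x_N)$, $p_j=-i\nabla_{x_j}$, $\jx=(1+|x|^2)^{1/2}$ and $H_\at=-\Delta+V$. The bosonic Fock space over $\mathfrak h=L^2(\R^3\times\{1,2\})$ is $\FF$, with vacuum $\Omega$, and $\HH=\HH_\at\otimes\FF$. Photon variables are $K=(k,\lambda)$, and $\omega(K)=|k|$. We put $\Hf=d\Gamma(\omega)$, $\Nf=d\Gamma(1)$ and $\Phi(f)=a^*(f)+a(f)$. Let $\varepsilon(K)$ be real measurable polarization vectors, homogeneous of degree zero in $k$. With an ultraviolet cutoff $\kappa$ and a constant $\beta\in\R$ let
\[
A(y)=\Phi\Big(\frac{\kappa(k)}{\sqrt{2|k|}}\,e^{-i\beta k\cdot y}\varepsilon(K)\Big),\qquad B(y)=\operatorname{curl}A(y).
\]
The Hamiltonian is
\[
H_g=\sum_{j=1}^N\Big[(p_j+gA(x_j))^2+g\mu\,\vec\sigma_j\cdot B(x_j)\Big]+V+\Hf .
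\]
Here $\vec\sigma_j$ are the Pauli matrices of electron $j$ and $\mu\in\R$, with $\mu=0$ if $\nu=1$.

\begin{hypothesis}\label{hyp1}
$V$ is real, symmetric under permutations, and infinitesimally operator bounded with respect to $-\Delta$. We have $\kappa\in L^\infty$ and $\omega^{-1/2}\kappa,\ \omega^{-1}\kappa\in L^2$. If $\mu\neq0$, then also $\omega^{1/2}\kappa\in L^2$.
\end{hypothesis}

We work with forms. Let $Q$ be the domain of $(-\Delta+\Hf+1)^{1/2}$, with the norm $\|u\|_Q=\|(-\Delta+\Hf+1)^{1/2}u\|$, so that $Q\subset\HH\subset Q^*$. We call $T\in\BB(Q,Q^*)$ \emph{coercive} if
\begin{equation}\label{eq:garding}
\re\inn{u,Tu}\ge c\|u\|_Q^2-C\|u\|^2\qquad(u\in Q)
\end{equation}
for some $c,C>0$. Such a $T$ defines an m-sectorial operator with domain $\{u\in Q:Tu\in\HH\}$. A number $z$ lies in its resolvent set if and only if $T-z:Q\to Q^*$ is bijective \cite[Ch.~VI]{Kato}. For real $g$ the form $H_g$ is symmetric and coercive. Indeed, $\|p_ju\|\le\|(p_j+gA(x_j))u\|+C\|(\Hf+1)^{1/2}u\|$, while $V$ and the spin term are infinitesimally form bounded.

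For real $g$ define the ground state energy, its multiplicity and the ionization threshold by
\begin{gather*}
E_g=\inf\spec H_g,\qquad m(g)=\dim\ker(H_g-E_g),\\
\Sigma_g=\lim_{R\to\infty}\inf\{\inn{u,H_gu}:\ u\in Q,\ \|u\|=1,\ u(x)=0\text{ for }|x|<R\}.
\end{gather*}
By coercivity, $E_g$ and $\Sigma_g$ are continuous in $g$. The \emph{binding set}
\[
\II=\{g\in\R:E_g<\Sigma_g\}
\]
is therefore open. The \emph{exceptional set} $\XX$ consists of the points of $\II$ at which $m$ is not locally constant.

The dilation group $U(\theta)$, $\theta\in\R$, acts on $\HH_\at$ by $\varphi\mapsto e^{3N\theta/2}\varphi(e^\theta x)$ and on each photon by $f\mapsto e^{-3\theta/2}f(e^{-\theta}k,\lambda)$. Put $V_\theta(x)=V(e^\theta x)$ and $\kappa_\theta(k)=\kappa(e^{-\theta}k)$.

\begin{hypothesis}\label{hyp2}
For some $\theta_0>0$, the maps $\theta\mapsto V_\theta(-\Delta+1)^{-1}\in\BB(\HH_\at)$ and $\theta\mapsto\kappa_\theta$ extend analytically to the strip $|\im\theta|<\theta_0$. For $\kappa_\theta$ this is meant in each of the norms occurring in Hypothesis \ref{hyp1}.
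\end{hypothesis}

By the group property, an extension to a disc around zero gives an extension to a strip. By interpolation, $V_\theta$ is also analytic in $\BB(Q,Q^*)$. Let $F(\alpha)=e^{i\alpha\jx}$. For real parameters, conjugation of $H_g$ by $F(\alpha)U(\theta)$ gives
\[
H_g(\theta,\alpha)=e^{-2\theta}\sum_{j=1}^N\Big[\Big(p_j-\alpha\frac{x_j}{\jx}+gA_\theta(x_j)\Big)^2+g\mu\,\vec\sigma_j\cdot B_\theta(x_j)\Big]+V_\theta+e^{-\theta}\Hf .
\]
Here $A_\theta$ and $B_\theta$ are defined like $A$ and $B$, with $\kappa_\theta$ in the creation part and $\overline{\kappa_{\bar\theta}}$ in the annihilation part. This formula defines an analytic $\BB(Q,Q^*)$-valued function for $g,\alpha\in\C$ and $|\im\theta|<\theta_0$. Finally, let $D_\delta(g_0)=\{g\in\C:|g-g_0|<\delta\}$, and for $a>0$ and $0<\vartheta<\pi/2$ let
\[
a_\theta=a\,e^{\re\theta}\,\frac{\sin(\vartheta-|\im\theta|)}{\sin\vartheta},\qquad
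\mathcal R(\vartheta,a)=\{(\theta,\alpha)\in\C^2:\ |\im\theta|<\vartheta,\ \im\alpha>-a_\theta\}.
\]

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. Let $g_0\in\II$, $d=m(g_0)$ and $0<a<(\Sigma_{g_0}-E_{g_0})^{1/2}$. Then $1\le d<\infty$, and there are $\delta,\vartheta>0$ such that the following holds with
\[
\GG=D_\delta(g_0)\ \text{ if }g_0\notin\XX,\qquad \GG=\{g_0\}\ \text{ if }g_0\in\XX .
\]
The energy $E_g$ extends analytically to $\GG$, and there are $Q$-valued analytic functions $\psi^1_g(\theta,\alpha),\dots,\psi^d_g(\theta,\alpha)$ on $\GG\times\mathcal R(\vartheta,a)$ with these properties.
\begin{enumerate}[\rm(i)]
\item They are linearly independent, $H_g(\theta,\alpha)\psi^i_g(\theta,\alpha)=E_g\psi^i_g(\theta,\alpha)$, and $\psi^i_g(\theta,\alpha)=e^{i\alpha\jx}\psi^i_g(\theta,0)$.
\item For real $g$ the vectors $\psi^i_g(0,0)$ are an orthonormal basis of $\ker(H_g-E_g)$, and $\psi^i_g(\theta,0)=U(\theta)\psi^i_g(0,0)$ for real $\theta$.
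\item If $\DD(H_{g_0})=\DD(-\Delta+\Hf)$, then all $\psi^i_g(\theta,\alpha)$ lie in this domain.
\end{enumerate}
Under Hypothesis \ref{hyp1} alone, the same holds with $\theta$ fixed at $0$ and $\im\alpha>-a$.
\end{theorem}

\begin{corollary}\label{cor:decay}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}. For every $g\in\II$, every ground state $\psi$ of $H_g$ and every $0<a<(\Sigma_g-E_g)^{1/2}$ there is $\vartheta>0$ such that $U(\theta)\psi$ extends analytically to $|\im\theta|<\vartheta$ and $e^{a_\theta|x|}U(\theta)\psi\in\HH$ there.
\end{corollary}

\begin{theorem}\label{thm:exc}
Assume Hypothesis \ref{hyp1}.
\begin{enumerate}[\rm(a)]
\item If $g_0\in\XX$, then $m(g)<m(g_0)$ for all $g\ne g_0$ near $g_0$. Hence $\XX$ is countable and closed in $\II$.
\item A point $g_0\in\II$ is not exceptional if $m(g_0)=1$. More generally, it is not exceptional if some set of unitary or antiunitary operators commuting with all $H_g$, $g\in\R$, acts irreducibly on $\ker(H_{g_0}-E_{g_0})$.
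\item Let $N=2$, $\nu=1$ and $V=-2|x_1|^{-1}-2|x_2|^{-1}+\epsilon|x_1-x_2|^{-1}$. There are $\beta,k_0>0$ such that, for $\kappa(k)=e^{-|k|/k_0}$ and all small $\epsilon>0$, we have $m(0)=1$ and $E_g$ fails to be differentiable at some point of $\II$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $0\in\II$ says that $E_\at=\inf\spec H_\at$ is a discrete eigenvalue. The main theorem of \cite{HL} is thus contained in the case $g_0=0$, $d=1$, $\nu=1$ of Theorem \ref{thm:main}. The condition in (iii) is automatic for $g_0=0$. It holds for all $g_0$ if $\kappa$ is real and rotation invariant and $\omega^{1/2}\kappa\in L^2$ \cite{Hir2,HHsa}. The last sentence of Theorem \ref{thm:main} applies to molecules and to compactly supported cutoffs. For binding at all couplings in that setting see \cite{LL,Gri}.
\end{remark}

\begin{corollary}\label{cor:hyd}
Let $N=\nu=1$ and $V=-Z/|x|$ with $Z>0$. Let $\kappa$ satisfy Hypothesis \ref{hyp1} and be real and rotation invariant, with $\omega^{1/2}\kappa\in L^2$. Then $\II=\R$ and $\XX=\emptyset$. In particular, $E_g$ and the ground state projection are real analytic on $\R$.
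\end{corollary}

\begin{proof}
Let $E_g^{\rm free}$ be the bottom of the spectrum for $V=0$. Since $V$ vanishes at infinity, $\Sigma_g\ge E^{\rm free}_g$. On the other hand $E_g\le E_g^{\rm free}+E_\at$ \cite[Theorem 3.1]{GLL}. (For any $\kappa$, multiply a trial state of the free electron by the atomic ground state and average over translations of the former.) So $\II=\R$. For one spinless electron and a Kato class potential, a ground state is unique at every coupling if it exists; see \cite{Hir1,HiHi}. Now apply Theorems \ref{thm:exc}(b) and \ref{thm:main}.
\end{proof}

At weak coupling the angle $\vartheta$ is limited only by the atomic Hamiltonian. Put $H_\at(\theta)=-e^{-2\theta}\Delta+V_\theta$.

\begin{theorem}\label{thm:weak}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}, and $0\in\II\setminus\XX$. Let $0<\vartheta<\min(\theta_0,\pi/2)$. Suppose that for $|\im\theta|\le\vartheta$ the potential $V_\theta$ is infinitesimally $\Delta$-bounded, that $E_\at$ is a discrete eigenvalue of $H_\at(\theta)$, and that all other $z\in\spec H_\at(\theta)$ satisfy $\re e^\theta(z-E_\at)>0$. Then Theorem \ref{thm:main} holds at $g_0=0$ with this $\vartheta$.
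\end{theorem}

\begin{remark}
For the Coulomb potential of an atom, the Balslev--Combes theorem \cite{BC,Sim}, \cite[Sect.~XIII.10]{RS}, taken in the antisymmetric sector, gives the spectral assumption for every $\vartheta<\pi/2$. It places the spectrum other than $E_\at$ in a sector with real vertex above $E_\at$, spanned by $1$ and $e^{-2\theta}$.

Consider hydrogen, $V=-2/|x|$, with $\kappa=e^{-|k|}$, with or without spin. Then $0\notin\XX$ by rotation invariance and Theorem \ref{thm:exc}(b). As $\vartheta\uparrow\pi/2$ and $a\uparrow1$, the sets $\mathcal R(\vartheta,a)$ exhaust
\[
\{|\im\theta|<\pi/2,\ \im\alpha>-\re e^\theta\}.
\]
Neither the angle nor the decay rate can be improved, since at $g=0$ the continued ground state is a multiple of $\exp(i\alpha\jx-e^\theta|x|)$.
\end{remark}

\section{Outline of the Proof}\label{sec:outline}

We prove Theorems \ref{thm:main} and \ref{thm:weak} together. The parameters are $s=(g,\theta,\eta)\in\C^3$, where the auxiliary parameter $\eta$ belongs to the group $e^{i\eta\Nf}$. The parameter $\alpha$ enters only at the end. We work near a compact set $\CC$, given as follows.
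\begin{itemize}
\item \emph{Case I} (Theorem \ref{thm:main}): $\CC=\{(g_0,0,0)\}$.
\item \emph{Case II} (Theorem \ref{thm:weak}): $g_0=0$ and $\CC=\{(0,it,0):|t|\le\vartheta\}$.
\end{itemize}
All neighborhoods of $\CC$ are taken to be open, bounded, convex and invariant under complex conjugation. If Hypothesis \ref{hyp2} is not assumed, the variable $\theta$ is omitted throughout.

In Section \ref{sec:gauge} we pass to a gauge transformed family $T(s)$ and introduce an infrared cutoff $\sigma$. In Section \ref{sec:apriori} we prove weighted resolvent estimates. In Section \ref{sec:gap} we show that for small $\sigma$ the cutoff operator has exactly $d$ eigenvalues near its bottom, followed by a gap of order $\sigma$. In Section \ref{sec:multi} we remove the cutoff for complex $s$, adding a counterterm which keeps these $d$ eigenvalues together. The counterterm is analytic in $s$, and for real $s$ it is a scalar exactly when $m(g)=d$. In Section \ref{sec:proof} we undo the gauge transformation and prove the theorems. The example of Theorem \ref{thm:exc}(c) is treated in Appendix \ref{sec:example}.

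Positive constants $c$, $C$ may change from line to line. They may depend on $g_0$, but never on an infrared cutoff.

\section{Gauge Transformation and Infrared Cutoffs}\label{sec:gauge}

For a function $f(x,K)$ with values in the spin matrices we use the standard bounds, pointwise in $x$,
\begin{equation}\label{eq:aa}
\|a^\#(f)u(x)\|\le\|\omega^{-1/2}f(x)\|\,\|\Hf^{1/2}u(x)\|+\|f(x)\|\,\|u(x)\| .
\end{equation}
If $f$ is supported in a shell of momenta, $\Hf$ may be replaced by the field energy of that shell. Define
\[
\Lambda_\theta(x,K)=\frac{\kappa_\theta(k)}{\sqrt{2|k|}}\sum_{j=1}^N\frac{\sin(|k|\,\varepsilon(K)\cdot x_j)}{|k|},\qquad
Y(g,\theta)=e^{ig\Phi(\Lambda_\theta)}\quad(g,\theta\in\R).
\]
Then $Y(g,\theta)=U(\theta)Y(g,0)U(\theta)^{-1}$. The norms of $\omega^{1/2}\Lambda_\theta$ and $(1+\omega^{-1/2})\nabla_x\Lambda_\theta$ in $\mathfrak h$ are bounded in $x$. Since $\overline{\Lambda_\theta}\nabla_x\Lambda_\theta$ is real, the Weyl relations give
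\[
Yp_jY^{-1}=p_j-g\Phi(\nabla_{x_j}\Lambda_\theta),\qquad Ya(K)Y^{-1}=a(K)-ig\Lambda_\theta(x,K).
\]
In particular, $Y$ is an automorphism of $Q$. For real $s$ let
\begin{equation}\label{eq:Tdef}
T(s)=e^\theta\,e^{i\eta\Nf}Y(g,\theta)\big(H_g(\theta,0)-E_{g_0}\big)Y(g,\theta)^{-1}e^{-i\eta\Nf}.
\end{equation}
Write $\Phi_s(G)=a^*(G(s))+a(G(\bar s))$, and let $l=(j,n)$ run over the $3N$ electron coordinates. Then
\begin{equation}\label{eq:T}
\begin{gathered}
T(s)=e^{-\theta}\sum_l v_l(s)^2+\Phi_s(G_0)+b_0(s)+e^\theta(V_\theta-E_{g_0})+\Hf,\\
v_l(s)=p_l+\Phi_s(G_l)+b_l(s),
\end{gathered}
\end{equation}
where
\begin{equation}\label{eq:G}
\begin{aligned}
G_{(j,n)}&=ge^{i\eta}\frac{\kappa_\theta(k)}{\sqrt{2|k|}}\,\varepsilon_n\big[e^{-i\beta k\cdot x_j}-\cos(|k|\,\varepsilon\cdot x_j)\big],\\
G_0&=-ige^{i\eta}\frac{\kappa_\theta(k)}{\sqrt{2|k|}}\sum_j\big[\sin(|k|\,\varepsilon\cdot x_j)+\mu\beta e^{-\theta}e^{-i\beta k\cdot x_j}\,\vec\sigma_j\cdot(k\times\varepsilon)\big].
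\end{aligned}
\end{equation}
The $b_l$ are scalar functions of $x$, and $b_0$ is a matrix valued function of $x$. They come from the shift of $a(K)$. Up to factors $g^2$ and $e^{-\theta}$, they are integrals of $|\kappa_\theta|^2|k|^{-2}$ or $|\kappa_\theta|^2|k|^{-1}$ against bounded functions of $(x,K)$ which do not depend on $s$. On replacing $|\kappa_\theta|^2$ by $\kappa_\theta\overline{\kappa_{\bar\theta}}$ they become analytic in $s$ with values in $L^\infty$. Thus \eqref{eq:T} defines an analytic function $T(s)\in\BB(Q,Q^*)$ with $T(s)^*=T(\bar s)$.

For $0\le\sigma\le1$ let $\HH_\sigma=\HH_\at\otimes\FF(|k|\ge\sigma)$. We regard it as a subspace of $\HH$ by tensoring with the vacuum, and we denote its form domain again by $Q$. Let $T_\sigma(s)$ be the form \eqref{eq:T} on $\HH_\sigma$ in which $G_0$ and the $G_l$ are multiplied by $1_{|k|\ge\sigma}$. The $b$'s are left unchanged, and $T_0=T$. For $0\le\tau\le\sigma$ we have $\HH_\tau=\HH_\sigma\otimes\FF(\tau\le|k|<\sigma)$, and we write
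\[
T_\tau=T_\sigma+h+W,
\]
where $h=h_{\tau,\sigma}$ is the field energy of the second factor and $W=W_{\tau,\sigma}$.

We shall use the weights
\[
w_t(x)=\min(1,t\jx),\qquad0<t\le1 .
\]
They satisfy $t\le w_t\le1$ and $|\nabla w_t|\le t$, so they are uniformly bounded on $Q$ and on $Q^*$.

\begin{lemma}\label{lem:W}
Let $0\le\tau<\sigma\le1$, $t\ge\sigma$, and $\|u\|_X^2=\|w_\sigma u\|_Q^2+\|(h+t)^{1/2}u\|^2$. Then, locally uniformly in $s$,
\[
|\inn{u',Wu}|\le C\sigma^{1/2}\|u'\|_X\|u\|_X .
\]
In particular, $\|W\|_{Q\to Q^*}\le C\sigma^{1/2}$.
\end{lemma}

\begin{proof}
Write $w=w_\sigma$. By \eqref{eq:G}, each coupling function is bounded by $C|k|^{-1/2}w(x)$ for $|k|<\sigma$. Let $\Phi'_l$ and $\Phi_0'$ be the parts of $\Phi_s(G_l)$ and $\Phi_s(G_0)$ with $\tau\le|k|<\sigma$. For each of them, \eqref{eq:aa} gives
\[
\|w^{-1}\Phi'u\|\le C\sigma^{1/2}\|(h+\sigma)^{1/2}u\| .
\]
The operators $v_l^\sigma$ occurring in $T_\sigma$ satisfy $\|wv_l^\sigma u\|\le C\|wu\|_Q$, because $|\nabla w|\le w$. The same bounds hold for the adjoints, which belong to $\bar s$. Now
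\[
W=e^{-\theta}\sum_l\big(v_l^\sigma\Phi'_l+\Phi'_lv_l^\sigma+\Phi_l'\Phi'_l\big)+\Phi_0',
\]
and the claim follows by inserting $ww^{-1}$ in each term.
\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

The binding condition enters through the following consequence of the IMS formula; see \cite[proof of Theorem 1]{Gri}. For every $\Sigma'<\Sigma_{g_0}$ there are $C$ and $R$ with $H_{g_0}+C1_{|x|\le R}\ge\Sigma'$. Adding a small multiple of \eqref{eq:garding}, we find that for every $a^2<\Sigma_{g_0}-E_{g_0}$ there are $c,C,R$ with
\begin{equation}\label{eq:IMS}
\inn{u,(H_{g_0}-E_{g_0}-a^2)u}\ge c\|u\|_Q^2-C\|1_{|x|\le R}\,u\|^2 .
\end{equation}

Given a neighborhood $\UU_0$ of $\CC$ and $\sigma_*>0$, we call an operator on $\HH_\tau$ \emph{admissible} if it has the form
\[
\TT=T_\sigma(s)+h_{\tau,\sigma}+\Xi,\qquad s\in\UU_0,\quad0\le\tau\le\sigma\le\sigma_* ,
\]
where $\Xi$ acts on the factor $\HH_\sigma$, $\|\Xi\|\le\sigma_*$, and $\|[\Xi,w_t]\|\le t$ for $0<t\le1$. The adjoint of an admissible operator is admissible.

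\begin{lemma}\label{lem:apriori}
There are $\UU_0$, $\sigma_*>0$ and $\gamma>0$ such that all admissible operators are uniformly coercive and satisfy, for $\re z\le\gamma$, $u\in Q$ and $0<t\le1$,
\begin{align}
\|u\|_Q&\le C\|(\TT-z)u\|_{Q^*}+C\|\jx^{-1}u\|,\label{eq:A}\\
\|w_tu\|_Q&\le C\|w_t(\TT-z)u\|_{Q^*}+Ct\|u\|_Q .\label{eq:Aw}
\end{align}
Moreover, there is $z_*$ such that
\begin{equation}\label{eq:sect}
\|z(\TT-z)^{-1}\|\le C\qquad(\re z\le\gamma,\ |z|\ge z_*).
\end{equation}
\end{lemma}

\begin{proof}
Coercivity and \eqref{eq:A} are stable under small perturbations in $\BB(Q,Q^*)$. Also, $\HH_\tau$ reduces $T_\sigma+h_{0,\sigma}$. By Lemma \ref{lem:W} and compactness of $\CC$, it therefore suffices to prove them for $T(s)$ with $s\in\CC$.

In Case I, \eqref{eq:IMS} also holds with $T(s)$ in place of $H_{g_0}-E_{g_0}$, since $Y$ commutes with functions of $x$. This gives both statements with $\gamma=a^2$.

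In Case II we have $T(s)=T_\at(\theta)+\Hf$ with $T_\at(\theta)=e^\theta(H_\at(\theta)-E_\at)$ and $\theta\in i[-\vartheta,\vartheta]$. This is coercive since $\vartheta<\pi/2$. Let $P_\at(\theta)$ be the Riesz projection for $E_\at$. As usual in the theory of dilation analyticity \cite[Sect.~XIII.10]{RS}, it is the analytic continuation of $U(\theta)P_\at(0)U(\theta)^{-1}$, and $T_\at(\theta)P_\at(\theta)=0$. The rest of the spectrum of $T_\at(\theta)$ is a closed subset of a sector and of the open right half plane. Hence, for some $0<\gamma\le1/2$ and uniformly in $\theta$,
\begin{equation}\label{eq:red}
\|(T_\at(\theta)-z)^{-1}(1-P_\at(\theta))\|\le\frac{C}{1+|z|}\qquad(\re z\le\gamma).
\end{equation}
By the spectral theorem for $\Hf$, the inverse of $T(s)+P_\at(\theta)-z$ is bounded on $\HH$, uniformly for $\re z\le\gamma$. By coercivity it is uniformly bounded from $\HH$ to $Q$, by duality from $Q^*$ to $\HH$, and by coercivity again from $Q^*$ to $Q$. Finally, $P_\at(\theta)$ has finite rank on $\HH_\at$, so $\|P_\at(\theta)u\|\le\epsilon\|u\|+C_\epsilon\|\jx^{-1}u\|$ for every $\epsilon>0$. This proves \eqref{eq:A}.

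In both cases, \eqref{eq:T} shows that $\|[\TT,w_t]\|_{Q\to Q^*}\le Ct$. Applying \eqref{eq:A} to $w_tu$ and using $\jx^{-1}w_t\le t$ gives \eqref{eq:Aw}. The numerical ranges of all admissible operators lie in a fixed sector of half-angle less than $\pi/2$. This gives \eqref{eq:sect}.
\end{proof}

We shall decrease $\UU_0$ and $\sigma_*$ when convenient.

\begin{lemma}\label{lem:loc}
There are $c,C>0$ such that the following holds for admissible $\TT$ with $\Xi=0$ and $\re z\le\gamma$.
\begin{enumerate}[\rm(a)]
\item If a bounded projection $\Pi$ commutes with $\TT$ and $\|(\TT-z)\Pi\|\le c$, then $\|\jx\Pi\|_{\HH\to Q}\le C\|\Pi\|$.
\item If $\TT u=zu$, then $\|e^{c\jx}u\|\le C\|u\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:A}, $\|\Pi\|_{\HH\to Q}\le C\|\Pi\|$. Since $(\TT-z)\Pi=\Pi(\TT-z)\Pi$, estimate \eqref{eq:Aw} gives
\[
\|w_t\Pi\|_{\HH\to Q}\le Cc\|w_t\Pi\|+Ct\|\Pi\|.
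\]
For small $c$ the first term on the right can be absorbed. Divide by $t$ and let $t\downarrow0$.

(b) Let $f=c\min(\jx,n)$. Then $e^f\TT e^{-f}-\TT$ has norm $O(c)$ in $\BB(Q,Q^*)$, so for small $c$ estimate \eqref{eq:A} holds for $e^f\TT e^{-f}$. Thus $\|e^fu\|\le C\|\jx^{-1}e^fu\|\le\frac12\|e^fu\|+C'\|u\|$, uniformly in $n$.
\end{proof}

The next lemma shows that a resolvent bound in $\HH$ is all that is needed to add a shell of photons. Let $X$ be the space $Q$ with the norm of Lemma \ref{lem:W}.

\begin{lemma}\label{lem:step}
Let $\TT=T_\sigma+h+\Xi$ be admissible, $\tau<\sigma\le t\le z_*+1$ and $\re z\le\gamma$. Suppose that $R=(\TT-z)^{-1}$ exists and $\|(h+t)R\|\le M$, where $M\ge1$. Then $\|R\|_{X^*\to X}\le CM$. If $M\sigma^{1/2}\le c$, then $z$ lies in the resolvent set of $\TT+W=T_\tau+\Xi$, and
\[
\|(\TT+W-z)^{-1}-R\|\le CM^2\sigma^{1/2}/t .
\]
\end{lemma}

\begin{proof}
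We have $\|R\|\le M/\sigma$. By \eqref{eq:A} and duality, $R$ is bounded by $CM/\sigma$ from $\HH$ to $Q$, from $Q^*$ to $\HH$, and then from $Q^*$ to $Q$. With $w=w_\sigma$, estimate \eqref{eq:Aw} and its analog for $\TT^*$ yield
\[
\|wR\|_{Q^*\to Q}+\|Rw\|_{Q^*\to Q}\le CM .
\]
The space $X$ embeds isometrically in $Q\oplus\HH$ by $u\mapsto(wu,(h+t)^{1/2}u)$. So $\|R\|_{X^*\to X}$ is the norm of the block operator from $Q^*\oplus\HH$ to $Q\oplus\HH$ with entries
\[
wRw,\qquad wR(h+t)^{1/2},\qquad(h+t)^{1/2}Rw,\qquad(h+t)R .
\]
Each entry is bounded by $CM$, because $(h+t)^{1/2}$ is bounded from $Q$ to $\HH$ and from $\HH$ to $Q^*$. The last assertion follows from Lemma \ref{lem:W}, a Neumann series, and $\|u\|\le t^{-1/2}\|u\|_X$.
\end{proof}

\section{The Initial Scale}\label{sec:gap}

For real $s\in\UU_0$ and $0\le\sigma\le\sigma_*$ the operator $T_\sigma(s)$ is self-adjoint. Let $\EE_\sigma=\inf\spec T_\sigma(s)$, and let $\Pi_\sigma$ be its spectral projection for $[\EE_\sigma,\EE_\sigma+\sigma/2]$. By \eqref{eq:Tdef}, $\EE_0=e^\theta(E_g-E_{g_0})$ and $\Pi_0$ has rank $m(g)$. By Lemma \ref{lem:W} and coercivity we may assume that $|\EE_\sigma|\le\gamma$.

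\begin{lemma}\label{lem:real}
The following holds uniformly for real $s\in\UU_0$ and $0\le\sigma\le\sigma_*$.
\begin{enumerate}[\rm(a)]
\item $|\EE_\sigma-\EE_0|\le C\sigma^{3/2}$.
\item Every unit vector $u\in\ran\Pi_\sigma$ satisfies $\|\jx u\|_Q\le C$ and, for almost all $K$, $\|a(K)u\|\le C|k|^{-1/2}|\kappa_\theta(k)|$.
\item The spectral subspace of $T_\sigma$ for $(-\infty,\EE_0+C\sigma^{3/2}]$ has dimension at least $m(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma>0$ and $\TT=T_\sigma+h_{0,\sigma}$. Apply Lemma \ref{lem:step} with $z=\EE_\sigma-\sigma$, $t=\sigma$ and $M=1$. Since $R$ is positive, $\|R\|_{X^*\to X}=\|R^{1/2}\|^2_{\HH\to X}$. Hence $\|u\|_X^2\le C\inn{u,(\TT-\EE_\sigma+\sigma)u}$, and Lemma \ref{lem:W} gives
\[
\pm(T-\TT)\le C\sigma^{1/2}(\TT-\EE_\sigma+\sigma).
\]
This proves (a), and also
\begin{equation}\label{eq:comp}
T_\sigma+h_{0,\sigma}-\EE_\sigma\le2(T-\EE_0)+C\sigma^{3/2}.
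\end{equation}

(b) The first bound is Lemma \ref{lem:loc}(a). For the second let
\[
J(K)=e^{-\theta}\sum_l\big(2G_l(K)v_l^\sigma-i\partial_lG_l(K)\big)+G_0(K).
\]
By \eqref{eq:G},
\begin{equation}\label{eq:J}
\|J(K)u\|\le C|k|^{1/2}|\kappa_\theta(k)|\,\|\jx u\|_Q .
\end{equation}
Let $f\in\mathfrak h$ have compact support in $\{|k|>\sigma\}$. The group $e^{ir\Phi(f)}$ preserves $Q$. Conjugation by it changes $T_\sigma$ by a quadratic polynomial in $r$ with coefficients in $\BB(Q,\HH)$. Differentiating at $r=0$, for $f$ and for $if$, we obtain for $u,u'\in\DD(T_\sigma)$
\[
\inn{a^*(f)u',T_\sigma u}-\inn{T_\sigma u',a(f)u}=\int\overline{f(K)}\,\inn{u',|k|a(K)u+J(K)u}\,dK .
\]
Take $u\in\ran\Pi_\sigma$, so that $T_\sigma u\in Q$, and let $u'$ run through a countable core. With $T'=T_\sigma-\EE_\sigma\ge0$ we find the pull-through formula
\[
a(K)u=(T'+|k|)^{-1}\big[a(K)T'u-J(K)u\big]
\]
for almost all $K$ with $|k|>\sigma$. Iteration gives
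\begin{equation}\label{eq:pull}
a(K)u=-\sum_{n\ge0}(T'+|k|)^{-n-1}J(K)(T')^nu .
\end{equation}
Indeed, for $\sigma=0$ only the term $n=0$ is present. For $\sigma>0$ the remainder after $n$ steps has $L^2(dK)$-norm at most $\sigma^{-n}\|\Nf^{1/2}(T')^nu\|\le C\sigma^{-1/2}2^{-n}$. Now (b) follows from \eqref{eq:J} and $\|T'\Pi_\sigma\|\le\sigma/2$.

(c) Let $u\in\ran\Pi_0$ be a unit vector and let $u_\sigma$ be its orthogonal projection onto $\HH_\sigma$. By (b),
\[
\|u-u_\sigma\|^2\le\int_{|k|<\sigma}\|a(K)u\|^2dK\le C\sigma^2 .
\]
Since $\HH_\sigma$ reduces the non-negative operator on the left of \eqref{eq:comp}, we have $\inn{u_\sigma,(T_\sigma-\EE_\sigma)u_\sigma}\le C\sigma^{3/2}$. Now use (a) and the min-max principle.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $g_n\to g_0$ be real and $0\le\sigma_n\to0$. Let $u_n$ be a unit vector in the range of $\Pi_{\sigma_n}$ at $s=(g_n,0,0)$. Then a subsequence of $(u_n)$ converges in norm to a ground state of $T(g_0,0,0)$. This remains true if $V$ is replaced in the $n$-th operator by $V+\epsilon_nV'$, where $\epsilon_n\to0$ and $V'$ is as in Hypothesis \ref{hyp1}.
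\end{lemma}

\begin{proof}
The preceding estimates are uniform under the stated change of $V$. Fix $\epsilon>0$. By Lemma \ref{lem:real}(b) there is an annulus $\mathcal A=\{K:r\le|k|\le1/r\}$ with $\int_{\mathcal A^c}\|a(K)u_n\|^2dK\le\epsilon$ for all $n$. On $\mathcal A$, the terms of \eqref{eq:pull} other than the first add up to $O(\sigma_n)$. The first term has the form $\kappa(k)\chi_n(k,\varepsilon(K))$. By \eqref{eq:G} and $\|\jx u_n\|_Q\le C$, the $\HH$-valued functions $\chi_n$ are equicontinuous on $\{r\le|k|\le1/r\}\times S^2$.

Partition $\mathcal A$ into finitely many measurable sets $\mathcal A_i$ on which $(k,\varepsilon(K))$ varies little. Let $\pi$ be the orthogonal projection in $\mathfrak h$ onto the span of the functions $\kappa1_{\mathcal A_i}$. If the partition is fine enough, then for large $n$
\[
\|(1-\Gamma(\pi))u_n\|^2\le\inn{u_n,d\Gamma(1-\pi)u_n}=\|(1-\pi)\,a(\cdot)u_n\|^2_{\mathfrak h\otimes\HH}\le2\epsilon .
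\]
Moreover, $\inn{u_n,\Nf u_n}\le C$. The projection $\Gamma(\pi)1_{\Nf\le M}$ has finite rank on $\FF$. By Rellich's criterion and $\|\jx u_n\|_Q\le C$, it maps $(u_n)$ to a precompact sequence. Since $\epsilon$ and $M$ are arbitrary, $(u_n)$ is precompact.

By Lemmas \ref{lem:W} and \ref{lem:real}(a), $\inn{u_n,T(g_0,0,0)u_n}\to0$. By lower semicontinuity of the form, every limit point is a ground state.
\end{proof}

Take $g_n=g_0$ in this lemma. With $\sigma_n>0$ we get $d\ge1$, because $\Pi_\sigma\ne0$. With $\sigma_n=0$ we get $d<\infty$. Applying the lemma to orthonormal $(d+1)$-tuples, we see that
\begin{equation}\label{eq:rank}
\operatorname{rank}\Pi_\sigma\le d\qquad\text{at }s=(g_0,0,0),\text{ for all small }\sigma .
\end{equation}

For a function $\iota(s)$ with values in operators we write $\iota^\dagger(s)=\iota(\bar s)^*$.

\begin{proposition}\label{prop:start}
There is $L\ge1$ such that for every sufficiently small $\sigma>0$ there are a neighborhood $\UU\subset\UU_0$ of $\CC$ and an analytic map $\iota:\UU\to\BB(\C^d,\HH_\sigma)$ with $\iota^\dagger\iota=1$, $\|\iota\|\le L$ and $\|\jx\iota\|\le C$. The projection $\Pi=\iota\iota^\dagger$ commutes with $T_\sigma$, and
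\begin{equation}\label{eq:start}
\|T_\sigma\Pi\|\le\sigma^{5/4},\qquad\|(T_\sigma-z)^{-1}(1-\Pi)\|\le\frac L{\sigma+|z|}\quad(\re z\le\sigma/3).
\end{equation}
\end{proposition}

\begin{proof}
We first construct an analytic $\iota_0$ which has these properties, apart from the weighted bound, for $s\in\CC$.

In Case I we have $\EE_0=0$. By \eqref{eq:rank} and Lemma \ref{lem:real}(a),(c), the projection $\Pi_\sigma$ has rank $d$ and $\|T_\sigma\Pi_\sigma\|\le C\sigma^{3/2}$. The rest of the spectrum lies above $\EE_\sigma+\sigma/2\ge5\sigma/12$. Let $\iota_0$ be a constant isometry onto $\ran\Pi_\sigma$.

In Case II let $\iota_0(0)$ be an isometry onto $\ran P_\at(0)\otimes\Omega$. By O'Connor's lemma \cite{OC}, \cite[p.~196]{RS}, $\iota_0(s)=U(\theta)\iota_0(0)$ is analytic near $\CC$. Then $\iota_0^\dagger\iota_0=1$ and $\iota_0\iota_0^\dagger=P_\at(\theta)\otimes|\Omega\rangle\langle\Omega|$. On $\CC$ this projection is annihilated by $T_\sigma$. The resolvent bound follows from \eqref{eq:red} and the fact that $\Hf\ge\sigma$ on the orthogonal complement of $\Omega$ in $\FF(|k|\ge\sigma)$.

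Now fix $\sigma$. For $s$ near $\CC$ let $\Pi(s)$ be the Riesz projection of $T_\sigma(s)$ for the circle $|z|=\sigma/4$, and put $\iota=\Pi\iota_0(\iota_0^\dagger\Pi\iota_0)^{-1/2}$. Then $\iota^\dagger\iota=1$ and $\iota\iota^\dagger=\Pi$. On a small enough $\UU$ the bounds persist, with a larger $L$ that is still independent of $\sigma$. For $|z|\le z_*$ this follows by continuity, and for $|z|\ge z_*$ from \eqref{eq:sect}. The bound on $\jx\iota$ follows from Lemma \ref{lem:loc}(a).
\end{proof}

\section{Multiscale Analysis}\label{sec:multi}

\begin{theorem}\label{thm:multi}
On a neighborhood $\UU\subset\UU_0$ of $\CC$ there are an analytic function $\xi_\infty$ with values in the $d\times d$ matrices, $\|\xi_\infty\|\le\gamma$, and an analytic family $P$ of rank $d$ projections on $\HH$, with the following properties.
\begin{enumerate}[\rm(a)]
\item If $\xi_\infty(s)=-z$ is a scalar, then $T(s)P(s)=zP(s)$.
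\item For real $s\in\UU$ we have $m(g)\le d$, with equality if and only if $\xi_\infty(s)$ is a scalar. In that case $\xi_\infty(s)=-\EE_0$ and $P(s)=\Pi_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
With $L$ from Proposition \ref{prop:start}, put $C_1=3(L^2+2)$ and $\rho=(4C_1)^{-32}$. Constants may now depend on $L$ and $\rho$. The scale $\sigma_0$ is chosen last, so small that all inequalities below between multiples of different powers of $\sigma_n$ hold. Let $\UU$, $\iota$ and $\Pi$ be given by Proposition \ref{prop:start} for $\sigma=\sigma_0$, and put
\begin{gather*}
\sigma_n=\rho^n\sigma_0,\qquad L_n=\sigma_n^{-1/32},\qquad r_n=\sigma_n^{9/8},\qquad\epsilon_n=\sum_{j<n}\sigma_j^{1/4},\\
Z_n=\{z\in\C:\re z\le\sigma_n/4,\ |z|\ge\sigma_n/4\}.
\end{gather*}
Let $\tr$ denote the trace divided by $d$. For a $d\times d$ matrix $\xi$ define the counterterm
\[
\Xi(s,\xi)=\big[\tr\xi+\iota(\xi-\tr\xi)\iota^\dagger\big]\otimes1\qquad\text{on }\HH_{\sigma_0}\otimes\FF(|k|<\sigma_0),
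\]
and let $T^{(n)}(s,\xi)=T_{\sigma_n}(s)+\Xi(s,\xi)$ on $\HH_{\sigma_n}$. If $\xi$ is a scalar, then $\Xi=\xi$. Since $\|w_t\iota\|\le Ct$, the operator $T^{(n)}$ is admissible for $\|\xi\|\le\sigma_0$. Everywhere except in $\Xi$, operators on $\HH_{\sigma_n}$ such as $\iota^\dagger$, $\Pi$ and Riesz projections are extended by zero to the orthogonal complement of $\HH_{\sigma_n}$.

We construct analytic matrix functions $\xi_n$ on $\UU$ with $\|\xi_0\|\le L^2\sigma_0^{5/4}$ and $\|\xi_{n+1}-\xi_n\|\le\sigma_n^{5/4}$, such that the following holds on
\[
\mathcal O_n=\{(s,\xi):s\in\UU,\ \|\xi-\xi_n(s)\|<r_n\}.
\]
\begin{itemize}
\item[(1$_n$)] $Z_n$ lies in the resolvent set of $T^{(n)}$, and $\|z(T^{(n)}-z)^{-1}\|\le L_n$ on $Z_n$.
\item[(2$_n$)] The Riesz projection $P_n$ of $T^{(n)}$ for the circle $|z|=\sigma_n/4$ satisfies $\|P_n-\Pi\|\le\epsilon_n$.
\item[(3$_n$)] The matrix $\MM_n=\iota^\dagger T^{(n)}P_n\iota$ satisfies $\MM_n(s,\xi_n(s))=0$ and $\|\partial_\xi\MM_n-{\rm id}\|\le\epsilon_n$.
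\end{itemize}
Note that $\|\xi\|\le\sigma_0/12$ on $\mathcal O_n$, and that $P_n$ and $\MM_n$ are analytic there by (1$_n$).

\medskip\noindent\emph{Step 1: the case $n=0$.}
Let $\xi_0=-\iota^\dagger T_{\sigma_0}\iota$. The operator $T^{(0)}$ commutes with $\Pi$. It equals $\iota(\xi-\xi_0)\iota^\dagger$ on $\ran\Pi$ and $T_{\sigma_0}+\tr\xi$ on $\ker\Pi$. So (1$_0$) follows from \eqref{eq:start}, and we have $P_0=\Pi$ and $\MM_0=\xi-\xi_0$.

\medskip\noindent\emph{Step 2: extension of the resolvent bound.}
Assume (1$_n$)--(3$_n$) and let $(s,\xi)\in\mathcal O_n$. By (2$_n$), $P_n$ has rank $d$ and $\|P_n\|\le L^2+1$. The matrix $\mathcal N=\iota^\dagger P_n\iota$ satisfies $\|\mathcal N-1\|\le1/2$. Hence $P_n=P_n\iota\,\mathcal N^{-1}\iota^\dagger P_n$, and
\begin{equation}\label{eq:TP}
T^{(n)}P_n=P_n\iota\,\mathcal N^{-1}\MM_n\mathcal N^{-1}\iota^\dagger P_n,\qquad\|T^{(n)}P_n\|\le C\|\MM_n\|\le Cr_n\le\sigma_{n+1}/8 .
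\end{equation}
Let $z\in Z_{n+1}$ with $|z|<\sigma_n/4$. By \eqref{eq:TP}, $\|z(T^{(n)}-z)^{-1}P_n\|\le2\|P_n\|$. By the maximum principle on the disc $|z|\le\sigma_n/4$, we have $\|z(T^{(n)}-z)^{-1}(1-P_n)\|\le L_n\|1-P_n\|$. All other points of $Z_{n+1}$ lie in $Z_n$. Therefore
\begin{equation}\label{eq:ext}
\|z(T^{(n)}-z)^{-1}\|\le C_1L_n\qquad(z\in Z_{n+1}).
\end{equation}

\medskip\noindent\emph{Step 3: adding a shell of photons.}
Let $h=h_{\sigma_{n+1},\sigma_n}$ and $\TT=T^{(n)}+h$. The spectrum of $h$ is contained in $\{0\}\cup[\sigma_{n+1},\infty)$. For $r$ in this set and $z\in Z_{n+1}$ we have $z-r\in Z_{n+1}$, $|z-r|\ge3r/4$ and $|z|\le3|z-r|$. So $R=(\TT-z)^{-1}$ exists, and by \eqref{eq:ext}
\[
\|zR\|\le3C_1L_n,\qquad\|(h+\sigma_n+|z|)R\|\le CL_n .
\]
For $|z|\le z_*$, Lemma \ref{lem:step} with $t=\sigma_n+|z|$ gives
\begin{equation}\label{eq:diff}
\big\|z\big[(T^{(n+1)}-z)^{-1}-R\big]\big\|\le CL_n^2\sigma_n^{1/2}=C\sigma_n^{7/16}.
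\end{equation}
Since $L_{n+1}=4C_1L_n$, this and \eqref{eq:sect} prove (1$_{n+1}$) on all of $\mathcal O_n$.

Consider the Riesz projection of $\TT$ for the circle $|z|=\sigma_{n+1}/4$. The values $r\ge\sigma_{n+1}$ do not contribute, because translation by $-r$ moves the whole disc into $Z_{n+1}$. The value $r=0$ belongs to the vacuum and contributes $P_n$, by \eqref{eq:TP}. Integrating \eqref{eq:diff} over the circle, we obtain on $\mathcal O_n$
\begin{equation}\label{eq:PM}
\|P_{n+1}-P_n\|\le C\sigma_n^{7/16},\qquad\|\MM_{n+1}-\MM_n\|\le C\sigma_n^{23/16}.
\end{equation}
The first bound gives (2$_{n+1}$).

\medskip\noindent\emph{Step 4: adjusting the counterterm.}
By \eqref{eq:PM} and Cauchy's estimate,
\[
\|\partial_\xi(\MM_{n+1}-\MM_n)\|\le C\sigma_n^{5/16}\le\sigma_n^{1/4}\qquad\text{for }\|\xi-\xi_n\|\le r_n/2 .
\]
So the map $\xi\mapsto\xi-\MM_{n+1}(s,\xi)$ has Lipschitz constant at most $\epsilon_{n+1}\le1/2$ on this ball. It moves $\xi_n$ by at most $C\sigma_n^{23/16}\le\frac12\sigma_n^{5/4}$. It therefore has a fixed point $\xi_{n+1}(s)$ with $\|\xi_{n+1}-\xi_n\|\le\sigma_n^{5/4}$. This fixed point is analytic in $s$, as a uniform limit of analytic iterates. Since $\sigma_n^{5/4}+r_{n+1}\le r_n/2$, we have $\mathcal O_{n+1}\subset\mathcal O_n$, and (3$_{n+1}$) holds. The induction is complete.

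\medskip\noindent\emph{Step 5: the limit.}
The limit $\xi_\infty=\lim\xi_n$ is analytic, and $(s,\xi_\infty(s))\in\mathcal O_n$ for all $n$. By \eqref{eq:PM}, the projections $P_n(s,\xi_\infty(s))$ converge uniformly to an analytic projection $P(s)$ of rank $d$. By \eqref{eq:TP} and coercivity they are uniformly bounded from $\HH$ to $Q$. Hence, by \eqref{eq:TP} and Lemma \ref{lem:W},
\[
(T+\Xi)P_n=T^{(n)}P_n+W_{0,\sigma_n}P_n\longrightarrow0\qquad\text{in }\BB(\HH,Q^*).
\]
Thus $(T(s)+\Xi(s,\xi_\infty(s)))P(s)=0$, which proves (a).

\medskip\noindent\emph{Step 6: real parameters.}
Let $s$ be real. Suppose first that $\xi_\infty(s)=-z$ is a scalar. By (a), $z$ is an eigenvalue of $T(s)$ of multiplicity at least $d$, so it is real. By (1$_n$), $\EE_{\sigma_n}\ge z-\sigma_n/4$ for all $n$. Hence $z=\EE_0$ and $m(g)\ge d$. Moreover the $P_n$, and therefore $P$, are orthogonal projections.

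Conversely, suppose that $m(g)\ge d$. We show by induction that $(s,-\EE_0)\in\mathcal O_n$ for all $n$. For $n=0$ this holds because $|\EE_{\sigma_0}|\le\sigma_0^{5/4}$ by \eqref{eq:start}, so that $|\EE_0|\le2\sigma_0^{5/4}$ by Lemma \ref{lem:real}(a). Assume it for $n$ and take $\xi=-\EE_0$. Then $T^{(n)}=T_{\sigma_n}-\EE_0$ is self-adjoint, and $P_n$ is its spectral projection for $(-\infty,\sigma_n/4)$. As $P_n$ has rank $d$, Lemma \ref{lem:real}(a),(c) show that $m(g)=d$ and $\|T^{(n)}P_n\|\le C\sigma_n^{3/2}$. By (3$_n$),
\[
\|{-\EE_0}-\xi_n(s)\|\le2\|\MM_n(s,-\EE_0)\|\le C\sigma_n^{3/2}.
\]
Since $C\sigma_n^{3/2}+\sigma_n^{5/4}<r_{n+1}$, we get $(s,-\EE_0)\in\mathcal O_{n+1}$. Letting $n\to\infty$ gives $\xi_\infty(s)=-\EE_0$. This proves (b).
\end{proof}

\section{Main Theorem}\label{sec:proof}

Let $\xi^\circ=\xi_\infty-\tr\xi_\infty$. By Theorem \ref{thm:multi}(b), this analytic function vanishes at a real point $s$ if and only if $m(g)=d$.

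\begin{proof}[Proof of Theorem \ref{thm:exc}{\rm(a),(b)}]
Either $g\mapsto\xi^\circ(g,0,0)$ vanishes identically near $g_0$, or $g_0$ is an isolated zero. In the first case $g_0\notin\XX$. In the second case $m(g)<d$ for all $g\ne g_0$ near $g_0$. A function on an open subset of $\R$ has at most countably many strict local maxima, and $\II\setminus\XX$ is open by definition. This proves (a).

For (b), use Lemma \ref{lem:compact} and the strong continuity of $Y(g,0)$. They show that for $g$ near $g_0$ the orthogonal projection of $\ker(H_g-E_g)$ into $\ker(H_{g_0}-E_{g_0})$ is not zero. Its image is invariant under the symmetries, so it is the whole space. Thus $m(g)\ge m(g_0)$, and $g_0\notin\XX$ by (a).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weak} and Corollary \ref{cor:decay}]
In Case I choose $\vartheta>0$ small. In both cases we may then choose $\delta,\delta'>0$ and an open rectangle $\Theta\supset i[-\vartheta,\vartheta]$, symmetric about both axes, with $\GG\times\Theta\times D_{2\delta'}(0)\subset\UU$. The function $\xi^\circ$ vanishes at the real points of this set, and hence on all of it. So $E_{g_0}-\xi_\infty(g,0,0)$ is an analytic extension of $E_g$ to $\GG$. By the identity theorem and Theorem \ref{thm:multi},
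\[
T(s)P(s)=e^\theta(E_g-E_{g_0})P(s).
\]
We shall decrease $\delta$, and in Case I also $\vartheta$, finitely many times.

\medskip\noindent\emph{Step 1: exponential bounds in the transformed gauge.}
Vectors which have finitely many photons and are entire for $U(\theta)$ are dense in $\HH$. Choose such vectors $\phi_1,\dots,\phi_d$ so that the $P(g_0,0,0)\phi_i$ are linearly independent, and put
\[
\hat\psi^i_g(\theta)=P(g,\theta,0)U(\theta)\phi_i .
\]
For real $s$, by \eqref{eq:Tdef}, $P(s)$ is the conjugate of $P(g,0,0)$ by $e^{i\eta\Nf}U(\theta)$. Hence, for real $s$,
\[
e^{i\eta\Nf}\hat\psi^i_g(\theta)=P(g,\theta,\eta)\,e^{i\eta\Nf}U(\theta)\phi_i .
\]
This identity extends to complex $s$ in each $n$-photon sector. Taking $\eta=-i\delta'$ shows that $e^{\delta'\Nf}\hat\psi^i_g(\theta)$ is locally bounded on $\GG\times\Theta$. By Lemma \ref{lem:loc}(b), so is $e^{c\jx}\hat\psi^i_g(\theta)$. By the Schwarz inequality there is $c'>0$ such that $e^{c'(\Nf+\jx)}\hat\psi^i_g(\theta)$ is locally bounded, and therefore analytic.

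\medskip\noindent\emph{Step 2: undoing the gauge transformation.}
Since $\sin^2t\le|t|^{1/2}$ and $\omega^{-5/4}\kappa_\theta\in L^2$, we have $\|\Lambda_\theta(x,\cdot)\|\le C\jx^{1/4}$. We also have the elementary bounds
\[
\sup_j\Big(\frac{(j+n)!}{j!}\Big)^{1/2}e^{-c'j}\le C^{n+1}(n!)^{1/2},\qquad\sup_x\jx^{n/4}e^{-c'\jx}\le C^{n+1}(n!)^{1/4}.
\]
It follows that the series
\[
\sum_{n\ge0}\frac{(-ig)^n}{n!}\big(a^*(\Lambda_\theta)+a(\Lambda_{\bar\theta})\big)^n\,e^{-c'(\Nf+\jx)}
\]
converges in norm, locally uniformly in $(g,\theta)$. It continues $Y(g,\theta)^{-1}e^{-c'(\Nf+\jx)}$ analytically. By Step 1, $\psi^i_g(\theta)=Y(g,\theta)^{-1}\hat\psi^i_g(\theta)$ therefore extends analytically from real $(g,\theta)$ to $\GG\times\Theta$.

For real parameters, $\psi^i_g(\theta)=U(\theta)\psi^i_g(0)$ and $\psi^i_g(0)\in\ker(H_g-E_g)$. By the identity theorem, $\psi^i_g(\theta+t)=U(t)\psi^i_g(\theta)$ for real $t$ with $\theta,\theta+t\in\Theta$. This relation extends $\psi_g^i$ to an open strip containing $|\im\theta|\le\vartheta$.

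The matrix $\mathsf G(g)=\big(\inn{\psi^i_{\bar g}(\bar\theta),\psi^j_g(\theta)}\big)_{ij}$ is analytic, independent of $\theta$, and positive definite at $g_0$. We multiply the row $(\psi_g^1,\dots,\psi_g^d)$ by $\mathsf G(g)^{-1/2}$ and so make this matrix the identity. This gives linear independence for all $\theta$, and (ii).

\medskip\noindent\emph{Step 3: the eigenvalue equation.}
The form $e^\theta H_g(\theta,0)$ is coercive when $(g,\theta,0)\in\CC$, and hence for $g\in\GG$ and $\theta\in i[-\vartheta,\vartheta]$. Real dilations are automorphisms of $Q$, and the terms containing $\alpha$ belong to $\BB(Q,\HH)$. So $e^\theta H_g(\theta,\alpha)$ is coercive, locally uniformly for $g\in\GG$, $|\im\theta|\le\vartheta$ and $\alpha\in\C$. On a relatively compact parameter domain and for large $b>0$, the inverse $(e^\theta H_g(\theta,\alpha)+b)^{-1}$ is thus analytic in $\BB(Q^*,Q)$. The eigenvalue equation is equivalent to
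\begin{equation}\label{eq:eig}
\psi=(e^\theta E_g+b)\big(e^\theta H_g(\theta,\alpha)+b\big)^{-1}\psi .
\end{equation}
Consequently, an $\HH$-valued analytic function on a connected domain containing real points, which solves the eigenvalue equation at the real points, solves it everywhere and is analytic in $Q$. In particular $H_g\psi^i_g(0)=E_g\psi^i_g(0)$ for all $g\in\GG$.

\medskip\noindent\emph{Step 4: spatial decay.}
Let $f=a\min(|x|,n)$. For $u\in Q$,
\[
\re\inn{u,e^f(H_{g_0}-E_{g_0})e^{-f}u}=\inn{u,(H_{g_0}-E_{g_0}-|\nabla f|^2)u}.
\]
Replacing $g_0$ by $g$ changes the left side by at most $C|g-g_0|\,\|u\|_Q^2$, uniformly in $n$. Take $u=e^f\psi^i_g(0)$ and use \eqref{eq:IMS}. For small $\delta$ we obtain $\|u\|\le C\|1_{|x|\le R}\,u\|$. Letting $n\to\infty$ gives
\[
\|e^{a|x|}\psi^i_g(0)\|\le C\|\psi^i_g(0)\|\qquad(g\in\GG).
\]
Now let $u'\in\HH$ be a unit vector with compact support in $x$, and let $\zeta=a(1+i\cot\vartheta)$. Consider
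\[
\varphi(\theta)=\inn{u',\exp(\zeta e^\theta|x|)\,\psi^i_g(\theta)},\qquad0\le\im\theta\le\vartheta .
\]
Here $\re(\zeta e^\theta)=a_\theta$. On $\im\theta=0$ we have $|\varphi|\le\|e^{a|x|}\psi^i_g(0)\|$, and on $\im\theta=\vartheta$ we have $|\varphi|\le\|\psi^i_g(i\vartheta)\|$. In the strip, $|\varphi(\theta)|\le C\exp(C_{u'}e^{\re\theta})$. Since $\vartheta<\pi$, the Phragm\'en--Lindel\"of theorem bounds $\varphi$ by its boundary values, independently of $u'$. The lower half of the strip is treated with $\bar\zeta$ in place of $\zeta$. Thus
\[
\sup_{|\im\theta|\le\vartheta}\|e^{a_\theta|x|}\psi^i_g(\theta)\|<\infty ,
\]
locally uniformly in $g\in\GG$. This proves Corollary \ref{cor:decay}.

It also shows that $\psi^i_g(\theta,\alpha)=e^{i\alpha\jx}\psi^i_g(\theta)$ is locally bounded on $\GG\times\mathcal R(\vartheta,a)$. This function is analytic when tested against vectors with compact support in $x$, and hence analytic in $\HH$. By Step 3 it is analytic in $Q$ and satisfies (i).

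\medskip\noindent\emph{Step 5: the domain.}
Let $\DD=\DD(-\Delta+\Hf)$. The map $(g,\theta)\mapsto H_g(\theta,0)$ is continuous with values in $\BB(\DD,\HH)$. For $(g,\theta,0)\in\CC$ and large $b$, the operator $e^\theta H_g(\theta,0)+b$ is a bijection from $\DD$ to $\HH$. In Case I this is the assumption of (iii). In Case II it holds because $-e^{-\theta}\Delta+\Hf$ is normal on $\DD$ and $V_\theta$ is infinitesimally bounded. Bijectivity persists near $\CC$. As the operator is injective on $Q$, its domain is $\DD$. Neither real dilations nor the terms containing $\alpha$ change the domain. This proves (iii).
\end{proof}

\appendix

\section{A Level Crossing}\label{sec:example}

Here we prove Theorem \ref{thm:exc}(c). Write $H^\epsilon_g$ and $E^\epsilon_g$ to display the dependence on $\epsilon\ge0$. Let $h_\at=-\Delta-2|x_1|^{-1}-2|x_2|^{-1}+5/4\ge0$. Zero is an isolated eigenvalue of $h_\at$. Its eigenspace, with projection $P_\at$, is spanned by the even Slater determinant $1s\wedge2s$ and the three odd determinants $1s\wedge2p$. The expectations of $|x_1-x_2|^{-1}$ in these states are the classical values
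\[
\frac{17}{81}-\frac{16}{729}=\frac{137}{729}\quad(1s\wedge2s),\qquad\frac{59}{243}-\frac{112}{6561}=\frac{1481}{6561}\quad(1s\wedge2p).
\]
The first is smaller. So for small $\epsilon>0$ the atomic ground state is simple and even. Space inversion, acting on electrons and photons, commutes with $H^\epsilon_g$. We show that the field favors the odd states.

\medskip\noindent\emph{Step 1: second order energies.}
Let $j_g(K)=2\sum_{n=1}^2e^{-i\beta k\cdot x_n}\varepsilon(K)\cdot(p_n+gA(x_n))$. For a unit vector $\phi\in\ran P_\at$ put
\[
q(\phi)=\int\frac{\kappa(k)^2}{2|k|}\Big[2-\inn{j_0(K)\phi,(h_\at+|k|)^{-1}j_0(K)\phi}\Big]dK .
\]
By rotation invariance, $q$ takes one value $q_+$ on even vectors and one value $q_-$ on odd vectors. Set $\beta=b/k_0$ and rescale $k$ by $k_0$. By dominated convergence,
\[
\lim_{k_0\downarrow0}\frac{q(\phi)}{k_0}=-\int\frac{e^{-2|k|}}{2|k|^2}\Big\|P_\at\,2\sum_ne^{-ibk\cdot x_n}\varepsilon\cdot p_n\,\phi\Big\|^2dK .
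\]
Let $\vec L=\sum_nx_n\times p_n$. Then
\[
2\sum_np_n=i\Big[h_\at,\sum_nx_n\Big],\qquad
2\sum_n(k\cdot x_n)(\varepsilon\cdot p_n)=(k\times\varepsilon)\cdot\vec L+\frac i2\Big[h_\at,\sum_n(k\cdot x_n)(\varepsilon\cdot x_n)\Big].
\]
The commutators vanish between two factors $P_\at$. So the vector in the integrand equals $-ib(k\times\varepsilon)\cdot\vec L\phi+O(b^2|k|^2)$. The limit is therefore $O(b^4)$ for even $\phi$, and at most $-cb^2$ for odd $\phi$ and small $b$. We fix first $b$ and then $k_0$ so small that $q_-<q_+$, and we put $\varkappa=(q_+-q_-)/3$.

\medskip\noindent\emph{Step 2: slopes.}
We claim that there are $g_1,\epsilon_1>0$ such that for $0<g\le g_1$ and $0\le\epsilon\le\epsilon_1$ we have $g\in\II$, and every normalized ground state $\psi$ of $H^\epsilon_g$ of parity $\pm$ satisfies
\begin{equation}\label{eq:slope}
\Big|\frac1{2g}\inn{\psi,\partial_gH^\epsilon_g\,\psi}-q_\pm\Big|<\varkappa .
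\end{equation}
Binding holds by continuity. The pull-through formula, derived as in Lemma \ref{lem:real}, reads
\[
a(K)\psi=-\frac{g\kappa(k)}{\sqrt{2|k|}}(H^\epsilon_g-E^\epsilon_g+|k|)^{-1}j_g(K)\psi .
\]
Inserting it into $\partial_gH^\epsilon_g=2\sum_n\big(p_n\cdot A(x_n)+gA(x_n)^2\big)$ gives
\[
\frac1{2g}\inn{\psi,\partial_gH^\epsilon_g\,\psi}=\sum_n\|A(x_n)\psi\|^2-\re\int\frac{\kappa^2}{2|k|}\inn{j_0\psi,(H^\epsilon_g-E^\epsilon_g+|k|)^{-1}j_g\psi}\,dK .
\]
Take any sequence $(g,\epsilon)\to(0,0)$ and ground states of a fixed parity. By Lemma \ref{lem:compact}, a subsequence converges to some $\phi\otimes\Omega$ with $\phi\in\ran P_\at$ of that parity. The convergence holds in $Q$, since the energies converge. The integrand is dominated by $C\kappa^2|k|^{-2}$, so the right side tends to $q(\phi)$. This proves the claim.

\medskip\noindent\emph{Step 3: conclusion.}
Let $\epsilon>0$ be small, and suppose that $g\mapsto E^\epsilon_g$ is differentiable on $(0,g_1)$. For a normalized ground state $\psi$ at $g$, the function $g'\mapsto\inn{\psi,H^\epsilon_{g'}\psi}-E^\epsilon_{g'}$ has a minimum at $g$. Hence $\partial_gE^\epsilon_g=\inn{\psi,\partial_gH^\epsilon_g\psi}$. There is always a ground state of definite parity. By \eqref{eq:slope}, the derivative of $E^\epsilon_g$ with respect to $g^2$ therefore takes values in the union of the two disjoint intervals $(q_\pm-\varkappa,q_\pm+\varkappa)$.

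For small $g$ there is no odd ground state, by Lemma \ref{lem:compact} applied at this fixed $\epsilon$. Derivatives have the intermediate value property, so the derivative stays in the interval around $q_+$. Hence
\begin{equation}\label{eq:lower}
E^\epsilon_g-E^\epsilon_0\ge(q_+-\varkappa)g^2\qquad(0<g<g_1).
\end{equation}
If this happened for a sequence $\epsilon\downarrow0$, then \eqref{eq:lower} would also hold for $\epsilon=0$. But take an odd unit vector $\phi\in\ran P_\at$ and the trial vector $\phi\otimes\Omega-g\chi$, with the one-photon component
\[
\chi(K)=1_{r\le|k|\le1/r}\,\frac{\kappa(k)}{\sqrt{2|k|}}(h_\at+|k|)^{-1}j_0(K)\phi .
\]
Letting first $g\to0$ and then $r\to0$ gives $\limsup_{g\to0}g^{-2}(E^0_g-E^0_0)\le q_-<q_+-\varkappa$, a contradiction. So for all small $\epsilon>0$ the energy fails to be differentiable at some point of $(0,g_1)\subset\II$. By Theorem \ref{thm:main}, that point belongs to $\XX$. \qed

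\end{document}
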